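\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newcommand\cw{\operatorname{cw}}
\newcommand\rw{\operatorname{rw}}
\newcommand\cwf{\operatorname{cw}_{\rm fin}}
\newcommand\rwf{\operatorname{rw}_{\rm fin}}
\newcommand\D{\mathcal D}
\newcommand\LL{\mathcal L}
\newcommand\T{\mathcal T}
\newcommand\FF{\mathbb F_2}
\newcommand\sub{\subseteq}
\newcommand\sm{\smallsetminus}

\title{The exact cost of compactness\\ for clique-width and rank-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Courcelle proved in 2004 that a countable graph has finite clique-width if its finite induced subgraphs have bounded clique-width, although the bound need not carry over. We determine exactly how much it can increase. If the finite induced subgraphs have clique-width at most~$k$, where $k\ge2$, then the graph has clique-width at most $(k-1)2^k$, and this value is attained for every~$k$.

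For rank-width, defined by means of ordinary trees, we show that Courcelle's bound of~$2k$ is attained for every~$k$. We also identify the cause of this increase: the rank-width of a countable graph without an infinite half graph equals the supremum of the rank-widths of its finite induced subgraphs.
\end{abstract}

\section{Introduction}

Many invariants of an infinite graph can be read off its finite subgraphs. If these are all $k$-colourable then so is the graph, by a theorem of de~Bruijn and Erd\H os~\cite{dBE}. If they all have tree-width at most~$k$ then so does the graph, by a theorem of Thomas~\cite{Thomas}. The second of these compactness theorems is the more surprising. A limit of finite colourings is a colouring, whereas a limit of finite trees can have nodes at infinite distance, and even paths ordered like the rationals. Such a limit has to be rearranged before it is a tree again.

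For dense graphs, the role of tree-width is taken by clique-width~\cite{CO} and by rank-width~\cite{OS}. Here the rearrangement has a price. Courcelle~\cite{C04} defined the clique-width $\cw(G)$ of a countable graph~$G$ by allowing the usual expressions to be infinite. He showed that $\cw(G)$ can exceed the supremum $\cwf(G)$ of the clique-widths of the finite induced subgraphs of~$G$, but that it is bounded by a function of $\cwf(G)$. Blumensath~\cite{Blu} proved a compactness theorem of this kind for relational structures of any cardinality. Later, Courcelle~\cite{C17} showed that rank-width is compact if the decomposition trees may have densely ordered paths, and that it at most doubles if they have to be ordinary trees.

This leaves the problem of determining the {\em gap function\/} of each parameter: how large can it be for a countable graph, given that it is at most~$k$ for the finite induced subgraphs? For clique-width the known upper bounds are exponential in~$k$, and we know of no earlier lower bound that is more than linear.

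Our main result solves this problem for clique-width. For every $k\ge2$,
$$\max\,\{\,\cw(G) : G\text{ is countable and }\cwf(G)\le k\,\}\ =\ (k-1)\,2^k.$$
The first values are $4$, $16$, $48$ and~$128$. For digraphs and $k\ge3$, the same proof gives the value $2(k-1)4^{k-1}$. We solve the problem for rank-width too, by showing that Courcelle's bound of $2k$ is best possible for every~$k$.

Our upper bound for clique-width starts from the method of \cite{Blu,C04,C17}, which is to form a limit of finite decompositions and cut it into pieces that are differences of two nested sets. Applied directly, this gives a bound of $k2^{k+1}$. To reach the exact value we cut, where possible, only at places where an expression has a label to spare, and we show that an expression can do very little between two such places.

The extremal graphs for both parameters encode the order of the rationals. For rank-width, some infinite order is indispensable: we prove that rank-width is compact, with no loss at all, for countable graphs that contain no infinite half graph. These include the locally finite graphs, the graphs without a $K_{t,t}$ subgraph, and the graphs whose edge relation is stable in the sense of model theory. So Thomas's theorem has an exact analogue for all these graphs. For clique-width, by contrast, the gap remains exponential without half graphs.

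We treat rank-width first, in Section~\ref{sec:rw}, since this case is simple and introduces the examples needed later. The gap for clique-width is determined in Section~\ref{sec:cw}. Section~\ref{sec:ladder} deals with graphs without infinite half graphs.

\section{Definitions and basic facts}\label{sec:def}

Graphs are simple, non-empty and countable, possibly finite. Throughout, $G$~is a graph with vertex set~$V\!$, and $[k]=\{1,\dots,k\}$.

\subsection{Classes and cut-rank}

Two vertices of a set $X\sub V$ are {\em $X$-twins\/} if they have the same neighbours outside~$X$. The equivalence classes of this relation are the {\em classes\/} of~$X$, and $c(X)$ is their number. Note that $X$-twins are also $Y$-twins for every $Y\supseteq X$. The {\em cut-rank\/} $\rho(X)$ is the rank over~$\FF$ of the adjacency matrix between $X$ and $V\sm X$. Thus $\rho(X)=\rho(V\sm X)$ and $\rho(X)\le c(X)$.

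Neither $c$ nor $\rho$ increases when we restrict $G$ and~$X$ to an induced subgraph. Conversely, lower bounds for them have finite {\em witnesses\/}:
\begin{equation}\label{wit}
\parbox{.85\textwidth}{\em If $c(X)\ge m\in\mathbb N$, there is a finite set $F\sub V$ such that, in every induced subgraph containing~$F$, every set $Y$ with $Y\cap F=X\cap F$ satisfies $c(Y)\ge m$. The same holds for~$\rho$.}
\end{equation}
For $c$, take vertices from $m$ classes and a vertex distinguishing each pair of them. For $\rho$, take the rows and columns of a non-singular submatrix.

\subsection{Decompositions}

Consider a rooted tree in which every node has two children or none, and every node is a leaf or has a leaf below it. Trees are meant in the graph-theoretic sense, so every node has finite depth. If $P$ is the set of leaves, then every node determines a subset of~$P$, its {\em cluster\/}, which consists of the leaves at or below it. We call the set of these clusters a {\em decomposition\/} of~$P$. Every cluster with more than one element is {\em split\/} into its two {\em children\/}.

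The {\em trace\/} of a family of sets on a set $F$ consists of the non-empty intersections of its members with~$F$. The trace of a decomposition of~$P$ on a non-empty subset of~$P$ is a decomposition of that subset.

The {\em rank-width\/} $\rw(G)$ is the least $k$ for which $V$ has a decomposition whose clusters all have cut-rank at most~$k$, or $\infty$ if there is no such~$k$. Except for the choice of a root this is the usual definition. For infinite graphs it is the {\em discrete rank-width\/} of~\cite{C17}. We write $\rwf(G)$ for the supremum of the rank-widths of the finite induced subgraphs of~$G$. Taking traces shows that $\rwf(G)\le\rw(G)$.

We shall construct decompositions from the root downwards.

\begin{LEM}\label{build}
Suppose that some non-empty subsets of~$V\!$, including~$V\!$, are called parts, and that some splits of sets into two non-empty sets are called permitted. Assume that for every part $P$ and every $v\in P$, finitely many successive permitted splits divide $P$ into parts one of which is~$\{v\}$. Then $V$ has a decomposition all of whose splits are permitted.
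\end{LEM}

\begin{proof}
Enumerate $V$ as $v_1,v_2,\dots$ and start with the partition~$\{V\}$. In step~$n$, apply the assumption to $v_n$ and the current part containing it. The splits made in all these steps form a tree in which every vertex becomes a leaf at finite depth.
\end{proof}

\subsection{Expressions}

A {\em $k$-expression\/} is a rooted tree, finite or infinite, with nodes of four kinds. A leaf creates a vertex with a {\em label\/} in~$[k]$. A {\em union\/} has two children and forms the disjoint union of their graphs. A {\em renaming\/} has one child and changes some label~$i$ to~$j$ wherever it occurs. A {\em join\/} has one child and adds, for some labels $i\ne j$, all edges between the vertices labelled~$i$ and those labelled~$j$.

The label of a vertex at a node above its leaf is determined by the finite path between the two. Hence an infinite expression, too, defines a graph: two vertices are adjacent if some join above both of them adds an edge between them. (A subtree without leaves contributes nothing.) The {\em clique-width\/} $\cw(G)$ is the least $k$ for which some $k$-expression defines~$G$, or $\infty$ if there is none~\cite{C04}.

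The non-empty vertex sets of the subexpressions form a decomposition of~$V\!$, which we say is {\em induced\/} by the expression. Each of its splits corresponds to a union. Vertices that have the same label at some node have the same label at all nodes above it. This has two consequences:
\begin{enumerate}[(E1)]\itemsep0pt
\item If $X$ is the vertex set at some node, then vertices with equal labels at that node are $X$-twins. In particular $c(X)\le k$, and if $c(X)=k$ then all $k$ labels occur on~$X$ at that node.
\item If $u\in X$ and $u'\in Y$ have equal labels at the union of $X$ and~$Y$, then every neighbour of $u$ in~$Y$ is a neighbour of~$u'$.
\end{enumerate}

The following converse is well known for finite graphs; compare~\cite{Rao}. The {\em cost\/} of a split into sets $X$ and~$Y$ is $c(X)+c(Y)$.

\begin{LEM}\label{cost}
Let $m\ge1$. If $V$ has a decomposition whose splits all cost at most~$m$, then $\cw(G)\le m$.
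\end{LEM}

\begin{proof}
Working downwards, we give the classes of each cluster distinct labels from~$[m]$. The single class of~$V$ gets label~$1$. Suppose that $Z$ has been labelled and is split into $X$ and~$Y$. Every class of~$Z$ is a union of classes of~$X$ and classes of~$Y$. Let one of these inherit its label. Give all remaining classes of $X$ and~$Y$ distinct labels not used for~$Z$. This needs $c(X)+c(Y)\le m$ labels in total.

Between a class of~$X$ and a class of~$Y$, either all edges are present or none. So we can replace the split by a union, followed by joins that add exactly the $X$--$Y$ edges of~$G$, followed by renamings that produce the labelling of~$Z$. Every two vertices are separated by exactly one split, so the resulting expression defines~$G$.
\end{proof}

\subsection{Limits of decompositions}

Let $\emptyset\ne P\sub V\!$. Choose finite sets $V_1\sub V_2\sub\dots$ with union~$V$ such that $V_1$ meets~$P$, and put $G_n:=G[V_n]$. Suppose that for every~$n$ some decompositions of $P\cap V_n$, at least one, are {\em admissible\/}, and that the trace on~$V_n$ of an admissible decomposition of $P\cap V_{n+1}$ is admissible. By K\"onig's infinity lemma there are admissible decompositions $\D_1,\D_2,\dots$ of these sets, each of which is the trace of the next. We call
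$$\LL:=\{\,X\sub P : X\ne\emptyset\text{ and }X\cap V_n\in\D_n\cup\{\emptyset\}\text{ for all }n\,\}$$
their {\em limit\/}. It contains $P$ and all its singletons. Every cluster of~$\D_n$ can be extended successively to clusters of $\D_{n+1},\D_{n+2},\dots$, so $\D_n$ is the trace of~$\LL$ on~$V_n$. By~\eqref{wit}, any bound on $c$ or $\rho$ that holds for all the clusters of every $\D_n$ in~$G_n$ also holds for the members of~$\LL$ in~$G$.

Two members of $\LL$ that meet are comparable, since this is true in every~$\D_n$. Hence for $B\sub A$ in~$\LL$ the set
$$[B,A]:=\{\,C\in\LL : B\sub C\sub A\,\}$$
is a chain. It is closed in the product topology of~$2^V\!$, and thus compact. The union of a non-empty subset of this chain agrees on any given finite set with some member of that subset, and so does its intersection. Both therefore lie in $[B,A]$.

If $B\ne A$, we call $A\sm B$ an {\em interval\/} with {\em ends\/} $B$ and~$A$. To split it {\em at\/} $C\in[B,A]$ is to split it into $C\sm B$ and $A\sm C$; if one of these is empty, nothing is done. An interval is a {\em jump\/} if no member of~$\LL$ lies strictly between its ends.

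\begin{LEM}\label{limit}
Let $B\subsetneq A$ be members of~$\LL$.
\begin{enumerate}[\rm(i)]\itemsep0pt
\item If $B$ meets~$V_n$, then every cluster of $\D_n$ strictly between $B\cap V_n$ and $A\cap V_n$ has the form $C\cap V_n$ with $C\in\LL$ and $B\subsetneq C\subsetneq A$.
\item If $A\sm B$ is a jump, then $A\sm B\in\LL$.
\item Every $v\in A\sm B$ lies in a unique jump with ends in $[B,A]$.
\end{enumerate}
\end{LEM}

\begin{proof}
(i) The cluster has the form $C\cap V_n$ with $C\in\LL$. As $C$ meets~$B$, it is comparable with $B$ and with~$A$. Its intersection with~$V_n$ shows that it lies strictly between them.

(ii) For all large~$n$, the set $B\cap V_n$ is a child of $A\cap V_n$, by~(i). The other child is $(A\sm B)\cap V_n$. For the remaining~$n$, take traces.

(iii) Its ends are the union of the sets in $[B,A]$ that avoid~$v$ and the intersection of those that contain~$v$.
\end{proof}

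\section{The gap for rank-width}\label{sec:rw}

Our examples rest on a difference between finite and dense orders. A finite ordered set can be decomposed using only initial segments and singletons. In a decomposition of the rationals, any given finite set is removed at some finite depth. If the clusters cannot alternate with their complements too often, one of them will then contain an open interval with removed vertices on both sides. That cluster has to keep track of the edges to its left as well as those to its right.

Let $\T$ be a finite set of at least two {\em types\/}, and let $a\colon\T^2\to\FF$. Two types $s,t$ {\em clash\/} if $a(s,t)\ne a(t,s)$. We assume that the graph on~$\T$ formed by the clashing pairs is connected. Give every rational number a type in such a way that each type occurs densely. Let $G(\T,a)$ be the graph on~$\mathbb Q$ in which $u<v$, of types $s$ and $t$ respectively, are adjacent if and only if $a(s,t)=1$. We fix a finite set $F$ consisting of one vertex of each type in $(-\infty,0)$ and one of each type in $(1,\infty)$.

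\begin{LEM}\label{alt}
Let $X\sub\mathbb Q$, and let $x_1<y_1<\dots<x_m<y_m$ with $x_i\in X$ and $y_i\notin X$ for all~$i$. Then $\rho(X)\ge m/|\T|^2-1$ in $G(\T,a)$.
\end{LEM}

\begin{proof}
By our assumptions of connectedness and density, there is a finite increasing sequence of vertices from $x_i$ to~$y_i$ in which consecutive types clash. It contains consecutive vertices $u_i\in X$ and $w_i\notin X$ with $u_i<w_i$. For at least $m/|\T|^2$ indices~$i$, the pair $(u_i,w_i)$ has the same pair $(s,t)$ of types. Among these indices, the adjacency of $u_i$ and~$w_j$ is $a(s,t)$ if $i\le j$ and $a(t,s)$ if $i>j$. As these two values differ, the rank of this matrix is at least its order minus~$1$.
\end{proof}

In particular, every set of finite cut-rank is a finite union of convex subsets of~$\mathbb Q$. Call a set {\em fat\/} if it contains a non-empty open subinterval of $(0,1)\cap\mathbb Q$. A set of finite cut-rank, then, is fat if and only if it has infinitely many elements in $(0,1)$.

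\begin{LEM}\label{fat}
Every decomposition of\/ $\mathbb Q$ whose clusters have bounded cut-rank in $G(\T,a)$ has a cluster that avoids~$F$ and has two fat children.
\end{LEM}

\begin{proof}
Choose $d$ greater than the depths of the leaves in~$F$. There are only finitely many clusters at depth~$d$. They avoid~$F$, and they cover all but finitely many vertices. So one of them, $Z_0$ say, is fat. Let $I\sub Z_0\cap(0,1)$ be a non-empty open interval of~$\mathbb Q$.

Suppose that no cluster inside~$Z_0$ has two fat children. Then there is a sequence $Z_0,Z_1,\dots$ in which each cluster is the only fat child of its predecessor. Thus $I\sm Z_n$ is finite for every~$n$. But every vertex has finite depth, and so lies outside $Z_n$ for all large~$n$. Hence $|I\sm Z_n|\to\infty$. Now Lemma~\ref{alt} gives $\rho(Z_n)\to\infty$, a contradiction.
\end{proof}

The upper bound in our first theorem is due to Courcelle~\cite{C17}. We include its proof, as it is the model for those in the next two sections.

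\begin{THM}[Gap Theorem for rank-width]\label{thm:rw}
For every $k\ge1$, the largest rank-width of a countable graph $G$ with $\rwf(G)\le k$ is~$2k$.
\end{THM}

\begin{proof}
Let $\rwf(G)\le k$. Let $\LL$ be a limit, for $P=V\!$, of decompositions whose clusters have cut-rank at most~$k$ in~$G_n$. Every interval satisfies $\rho(A\sm B)\le\rho(A)+\rho(B)\le2k$. Apply Lemma~\ref{build}, taking as parts the intervals and the members of~$\LL$, and permitting all splits of a part into two parts. To isolate a vertex $v$ in an interval, split this at the two ends of the jump containing~$v$. That jump is a member $A$ of~$\LL$. And any such $A\ne\{v\}$ containing~$v$ splits into $\{v\}$ and the interval $A\sm\{v\}$. Hence $\rw(G)\le2k$.

For the lower bound, let $\T$ be the set of non-zero vectors $(\alpha,\beta)\in\FF^k\times\FF^k$, and let
$$a\big((\alpha,\beta),(\alpha',\beta')\big):=\alpha\cdot\beta'.$$
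Two types clash if $\alpha\cdot\beta'+\alpha'\cdot\beta=1$. This form is non-degenerate, and no vector space is the union of two proper subspaces. So every two types clash with a common third, and our assumption of connectedness holds.

In a finite induced subgraph of $G=G(\T,a)$, initial segments and singletons have cut-rank at most~$k$. Thus $\rwf(G)\le k$. By Lemma~\ref{fat}, every decomposition of bounded cut-rank has a fat cluster $X$ avoiding~$F$. Let $e_1,\dots,e_k$ be the unit vectors. As rows, choose vertices of $X\cap(0,1)$ of the types $(e_i,0)$ and then of the types $(0,e_i)$. As columns, choose the vertices of~$F$ of the types $(0,e_j)$ in $(1,\infty)$ and then those of the types $(e_j,0)$ in $(-\infty,0)$. Their adjacency matrix is the identity matrix of order~$2k$, so $\rho(X)\ge2k$.
\end{proof}

\section{The gap for clique-width}\label{sec:cw}

Fix $k\ge2$, and put $N:=(k-1)2^{k-1}$. Our aim is to show that the gap function of clique-width takes the value~$2N$. For the lower bound we now need both of the fat children provided by Lemma~\ref{fat}: each will require $N$ labels, and they will be unable to share any.

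\begin{LEM}\label{cwlower}
There is a countable graph $G$ with $\cwf(G)\le k$ and $\cw(G)\ge2N$.
\end{LEM}

\begin{proof}
Let $\T$ consist of the $N$ pairs $(i,S)$ with $i\in[k-1]$ and $S\sub[k-1]$. Let $a\big((i,S),(j,S')\big)=1$ if and only if $i\in S'$. The type $(i,\emptyset)$ clashes with every $(j,S')$ such that $i\in S'$, in particular with $(1,[k-1])$. So the clashing pairs form a connected graph. Let $G:=G(\T,a)$.

A finite induced subgraph of~$G$ can be built by adding its vertices in increasing order. A vertex of type $(i,S)$ is created with label~$k$, joined to the labels in~$S$, and renamed to~$i$. Hence $\cwf(G)\le k$.

Now consider any expression for~$G$. By (E1), the clusters of its induced decomposition have bounded cut-rank. By Lemma~\ref{fat}, the expression therefore contains a union of fat sets $X$ and~$Y$ that avoid~$F$. Let $I\sub X$ and $J\sub Y$ be non-empty open subintervals of $(0,1)\cap\mathbb Q$, with $I$ to the left of~$J$ say. Choose one vertex of each type in~$I$ and one of each type in~$J$. We show that these $2N$ vertices have distinct labels at this union.

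Chosen vertices of distinct types $(i,S)$ and $(i',S')$ have different neighbours in~$F$. Indeed, if $j$ lies in exactly one of $S$ and~$S'$, they are distinguished by the vertex of type $(j,\emptyset)$ on the left. If $i\ne i'$, they are distinguished by the vertex of type $(1,\{i\})$ on the right. So their labels differ, by~(E1).

Suppose, then, that $u\in I$ and $u'\in J$ have the same type~$t$ and the same label. Let $s$ be a type that clashes with~$t$. If $a(t,s)=1$, choose $w\in J$ of type~$s$ with $w<u'$. Then $w$ is adjacent to~$u$ but not to~$u'$, contrary to~(E2). If $a(t,s)=0$, choose $w\in I$ of type~$s$ with $w>u$. Then $w$ is adjacent to~$u'$ but not to~$u$, contrary to (E2) with the roles of $X$ and~$Y$ exchanged.
\end{proof}

We turn to the upper bound. Call a set $X$ {\em light\/} if $c(X)\le k-1$, and {\em heavy\/} if $c(X)=k$. If $B\sub A$ are both light, then
\begin{equation}\label{light}
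c(A\sm B)\le N.
\end{equation}
For a vertex of $A\sm B$ has one of at most $k-1$ neighbourhoods outside~$A$, and its neighbourhood in~$B$ is a union of classes of~$B$. So if all the members of our limit were light, the construction in the proof of Theorem~\ref{thm:rw} would use only splits of cost at most~$2N$.

A heavy lower end, however, doubles this count. And we cannot avoid heavy sets altogether, since long stretches of a chain in the limit may consist of nothing else. What helps us is that along such a stretch all the labels are taken. Every new vertex then has to share its label with old vertices from the moment it arrives, and this leaves only quadratically many ways in which it can behave. We first prove this for finite graphs.

\begin{LEM}\label{finheavy}
Consider the decomposition induced by a $k$-expression of a finite graph. Let $B\sub C\sub A$ be clusters such that $B\ne A$ and all the clusters strictly between $B$ and~$A$ are heavy. Then
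\begin{equation}\label{heavy}
c(A\sm B)\le k^2+k\qquad\text{and}\qquad c(C\sm B)+c(A\sm C)\le k^2+2k.
\end{equation}
\end{LEM}

\begin{proof}
Let $B=X_0\subsetneq X_1\subsetneq\dots\subsetneq X_t=A$ be all the clusters from $B$ to~$A$. Put $Y_s:=X_s\sm X_{s-1}$, and call the union of $X_{s-1}$ and~$Y_s$ in our expression the {\em $s$th union\/}. The cluster $Y_1$ has at most $k$ classes. This settles the case of $t=1$, so let $t\ge2$.

As $X_1$ is heavy, it carries all $k$ labels at the second union, by~(E1). Let $K_1,\dots,K_k$ be the sets into which these labels divide it. We claim that $X_1$ still carries all $k$ labels at the $s$th union, for every $s=2,\dots,t$. Indeed, if this holds for the unions from the second to the $(s-1)$th, then every vertex of $X_{s-1}$ shares its label at the $s$th union with a vertex of~$X_1$. Since $X_{s-1}$ is heavy it carries all $k$ labels there, and hence so does~$X_1$.

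For $s\ge2$, every $v\in Y_s$ thus has an {\em index\/} $i(v)$ such that $v$ is labelled like $K_{i(v)}$ at the $s$th union and at all nodes above it. Give the vertices of~$K_j$ index~$j$. Let $S(i,s)$ be the set of all~$j$ for which some join above the $s$th union adds the edges between the labels that $K_i$ and~$K_j$ have at that join. Then
$$[k]\sm\{i\}\ \supseteq\ S(i,2)\ \supseteq\ \dots\ \supseteq\ S(i,t).$$
Edges between $Y_s$ and $X_{s-1}$ can be added only above the $s$th union. Hence, for $s\ge2$, vertices $v\in Y_s$ and $u\in X_{s-1}$ are adjacent if and only if $i(u)\in S(i(v),s)$.

Call $\big(i(v),S(i(v),s)\big)$ the {\em profile\/} of such a vertex $v\in Y_s$. If $1\le p<q\le t$, then vertices of $X_q\sm X_p$ with equal profiles have the same neighbours in~$X_p$. They also have equal labels at the $q$th union, and hence the same neighbours outside~$X_q$. So they are $(X_q\sm X_p)$-twins.

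For each~$i$, the sequence $S(i,2),\dots,S(i,t)$ takes at most $k$ values. If we cut it into an initial and a final segment, at most one value occurs in both. So there are at most $k^2$ profiles, and the numbers of profiles occurring in $C\sm X_1$ and in $A\sm(C\cup X_1)$ sum to at most $k(k+1)$. The set $Y_1$ lies in one of $C\sm B$ and $A\sm C$, and it contributes at most $k$ further classes to either count.
\end{proof}

\begin{LEM}\label{infheavy}
Let $\LL$ be a limit, for $P=V\!$, of decompositions $\D_n$ induced by $k$-expressions of the graphs~$G_n$. Let $B\subsetneq A$ be members of~$\LL$ such that all the members strictly between them are heavy. Then \eqref{heavy} holds for every $C\in[B,A]$.
\end{LEM}

\begin{proof}
Suppose not. By~\eqref{wit}, some finite set $W$ witnesses lower bounds on $c(A\sm B)$, $c(C\sm B)$ and $c(A\sm C)$ that contradict~\eqref{heavy}. We may assume that $W$ meets both $B$ and $A\sm B$.

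Let $B'$ be the union of the sets in $[B,A]$ that agree with $B$ on~$W$, and let $A'$ be the intersection of those that agree with $A$ on~$W$. Then $B'\subsetneq A'$. Replacing $C$ with $B'$ or~$A'$ if necessary, which does not change $C\cap W$, we obtain $C'\in[B',A']$.

The members of $\LL$ strictly between $B'$ and~$A'$ are those sets in $[B,A]$ that agree on~$W$ with neither $B$ nor~$A$. They form a compact subset of~$2^V\!$. Each of them has $k$ classes, with a finite witness for this. By compactness, there is an~$n$ such that $W\sub V_n$ and the intersections of all these sets with~$V_n$ are heavy in~$G_n$. By Lemma~\ref{limit}(i), we can apply Lemma~\ref{finheavy} to the clusters $B'\cap V_n$, $C'\cap V_n$ and $A'\cap V_n$ of~$\D_n$. This contradicts the choice of~$W$.
\end{proof}

We are now ready to prove our main result.

\begin{THM}[Gap Theorem for clique-width]\label{thm:cw}
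For every $k\ge2$, the largest clique-width of a countable graph $G$ with $\cwf(G)\le k$ is $(k-1)2^k$.
\end{THM}

\begin{proof}
By Lemma~\ref{cwlower}, it remains to show that $\cwf(G)\le k$ implies $\cw(G)\le2N$.

If $k\ge3$, call a decomposition of~$V_n$ admissible if it is induced by a $k$-expression of~$G_n$. Deleting vertices from an expression shows that this property passes to traces. If $k=2$, we use the fact that finite graphs of clique-width at most~$2$ are cographs~\cite{CO}: they can be built from single vertices by disjoint unions and complete joins. Every cluster of such a construction has only one class, and we call the decompositions with this property admissible.

In both cases let $\LL$ be a limit of admissible decompositions, for $P=V\!$. Every member of~$\LL$ is light or heavy. Singletons are light, and if $k=2$ then all members are. By~\eqref{wit}, the union and the intersection of any non-empty set of light members of a chain $[B,A]$ are light.

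Call an interval {\em lean\/} if both its ends are light, and {\em full\/} if all the members of~$\LL$ strictly between its ends are heavy. We apply Lemma~\ref{build}. The parts are the lean intervals, the full intervals and the members of~$\LL$, and a split is permitted if it costs at most~$2N$. Note that $k^2+2k\le2N$ for $k\ge3$. Given a vertex $v$ in a part, we begin with whichever of the following three steps fits that part, and continue to the last.

\smallskip
{\em Step 1: the part is a lean interval $A\sm B$.} Let $B'$ be the union of the light sets in $[B,A]$ that avoid~$v$, and $A'$ the intersection of those that contain~$v$. Both are light. Split the interval at~$B'$, and then split $A\sm B'$ at~$A'$. All the sets that arise are lean intervals, so these splits are permitted by~\eqref{light}. Now $v$ lies in $A'\sm B'$, which is full by the choice of its ends.

\smallskip
{\em Step 2: the part is a full interval.} Split it at the two ends of the jump containing~$v$. All the sets that arise are full intervals. If $k\ge3$, these splits are permitted by Lemma~\ref{infheavy}. If $k=2$, a full interval is already a jump, and no split is made. Now $v$ lies in a jump, which is a member of~$\LL$ by Lemma~\ref{limit}(ii).

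\smallskip
{\em Step 3: the part is a set $A\in\LL$.} Let $B$ be the union of the light sets in $[\{v\},A]$. It is light. If $B\ne A$, and hence $k\ge3$, split $A$ into $B$ and the full interval $A\sm B$. By Lemma~\ref{infheavy} this costs at most $(k-1)+k^2+k\le2N$. If $B\ne\{v\}$, split $B$ into $\{v\}$ and the lean interval $B\sm\{v\}$. This costs at most $1+N\le2N$.

\smallskip
We have divided the given part into finitely many parts, one of which is~$\{v\}$. Lemmas \ref{build} and~\ref{cost} now give $\cw(G)\le2N$.
\end{proof}

Clique-width is also defined for digraphs, which have no loops but may have pairs of opposite arcs. A join then adds all arcs from one label to another. Only the numbers in our proof change.

\begin{THM}
For every $k\ge3$, the largest clique-width of a countable digraph whose finite induced subdigraphs have clique-width at most~$k$ is $2(k-1)4^{k-1}$.
\end{THM}

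\begin{proof}
Require twins to have the same in-neighbours and the same out-neighbours outside their set, and put $N:=(k-1)4^{k-1}$. Then \eqref{wit} for~$c$, (E1), Lemma~\ref{cost} and \eqref{light} hold as before, and (E2) holds for each direction separately.

In the proof of Lemma~\ref{finheavy}, the set $S(i,s)$ now records directions too. It is a subset of $([k]\sm\{i\})\times\{\text{in},\text{out}\}$, so it takes at most $2k-1$ values as $s$ varies. The bounds in~\eqref{heavy} become $2k^2$ and $2k^2+k$. Since $2k^2+k\le2N$ for $k\ge3$, all the splits in the proof of Theorem~\ref{thm:cw} remain permitted.

For the lower bound, use the $N$ types $(i,S^+,S^-)$ with $i\in[k-1]$ and $S^+,S^-\sub[k-1]$. A vertex of this type sends arcs to the smaller vertices whose first coordinate is in~$S^+$, and receives arcs from those whose first coordinate is in~$S^-$. Finite induced subdigraphs are built with $k$ labels as before. Let two types clash if the arcs between vertices of these types depend on which vertex is smaller. Then $(i,\emptyset,\emptyset)$ clashes with $(j,S^+,S^-)$ whenever $i\in S^+\cup S^-$, so the clashing pairs form a connected graph. Lemmas \ref{alt} and~\ref{fat} hold with $\rho(X)$ the larger of the ranks for the two directions. As in Lemma~\ref{cwlower}, the set $F$ distinguishes vertices of different types in $(0,1)$. And vertices $u\in I$ and $u'\in J$ of the same type have different labels, by (E2) applied to a direction in which that type clashes with another.
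\end{proof}

\section{Graphs without ladders: a refinement}\label{sec:ladder}

A {\em ladder\/}, or infinite half graph, in~$G$ is a sequence of distinct vertices $a_1,b_1,a_2,b_2,\dots$ such that, for $m\ne n$, the vertices $a_m$ and~$b_n$ are adjacent if and only if $m<n$. Nothing is required of the other pairs. Any two clashing types give rise to a ladder in $G(\T,a)$. We now show that every graph whose rank-width exceeds that of its finite induced subgraphs contains one.

We cannot expect all intervals to have small cut-rank just because there is no ladder. In a ray, for example, initial segments have cut-rank~$1$, but their differences can have cut-rank~$2$. What we can control are the intervals that reach all the way to a limit point of their chain.

\begin{LEM}\label{tail}
Let $G$ have no ladder. Let $C_1\sub C_2\sub\dots$ be sets of cut-rank at most~$k$, with union~$C$. Then $\rho(C\sm C_n)\le\rho(C_n)$ for all sufficiently large~$n$.
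\end{LEM}

\begin{proof}
Put $T_n:=C\sm C_n$. For $x\in V\!$, let $f_x\colon C\to\FF$ be the indicator function of the neighbours of~$x$ in~$C$. Let $U$ be the span of the $f_x$ with $x\notin C$. Its dimension is $\rho(C)$, which is at most~$k$ by~\eqref{wit}. Consider the subspaces
\begin{align*}
P_n&:=\{\,f\in U : f\text{ agrees on }C_n\text{ with a finite sum of functions }f_x,\ x\in T_n\,\},\\
Q_n&:=\{\,f\in U : f\text{ agrees on }T_n\text{ with a finite sum of functions }f_x,\ x\in C_n\,\}.
\end{align*}
If $r_n\le k$ is the rank of the adjacency matrix between $C_n$ and~$T_n$, then
$$\rho(C_n)=r_n+\dim(U/P_n)\qquad\text{and}\qquad\rho(T_n)=r_n+\dim(U/Q_n).$$
The spaces $P_n$ decrease with~$n$, and the spaces $Q_n$ increase. So they are eventually constant, equal to $P_\infty$ and~$Q_\infty$ say. It suffices to show that $P_\infty\sub Q_\infty$.

Suppose that $f\in P_\infty\sm Q_\infty$, and consider any~$n$. As $f\in P_n$ and $r_n\le k$, there is a set $A_n\sub T_n$ of at most $k$ vertices such that
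$$f=\sum_{a\in A_n}f_a\quad\text{on }C_n.$$
The restrictions to~$T_n$ of $f$ and of the $f_x$ with $x\in C_n$ span a space of dimension at most $k+1$. As $f\notin Q_n$, some linear functional on this space maps $f$ to~$1$ and all those $f_x$ to~$0$. The evaluations at the vertices of~$T_n$ span the dual space. Hence there is a set $B_n\sub T_n$ of at most $k+1$ vertices such that
$$\sum_{b\in B_n}f(b)=1\qquad\text{and}\qquad\sum_{b\in B_n}f_x(b)=0\quad\text{for all }x\in C_n.$$

Passing to a subsequence, we may assume that $A_m\cup B_m\sub C_n$ whenever $m<n$. Then the sets $A_n\cup B_n$ are pairwise disjoint. By the displayed equations, the number of edges between $B_m$ and~$A_n$ is odd if $m<n$, and even if $m>n$.

We may further assume that neither $|A_n|$ nor $|B_n|$ depends on~$n$. Write $A_n=\{a_n^1,a_n^2,\dots\}$ and $B_n=\{b_n^1,b_n^2,\dots\}$. By Ramsey's theorem we may assume that, for $m\ne n$, the adjacency of $b_m^q$ and~$a_n^p$ depends only on $p$, on~$q$, and on whether $m<n$. Since the two parities above differ, there are $p$ and~$q$ for which it does depend on whether $m<n$. In particular, $a_n^p=b_n^q$ for at most one~$n$, which we discard. The sequences $(a_n^p)_n$ and $(b_n^q)_n$, taken in one order or the other, now form a ladder. This is a contradiction.
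\end{proof}

Applying Lemma~\ref{tail} to complements gives its counterpart for decreasing sequences: if $C_1\supseteq C_2\supseteq\dots$ have cut-rank at most~$k$ and intersection~$C$, then $\rho(C_n\sm C)\le k$ for all large~$n$.

Here is how we shall use this. Just below a limit point $Y$ of a chain, we replace each set $C$ in the chain with $Y\sm C$. The new sets are nested and still have cut-rank at most~$k$, and they allow us to detach the interval below~$Y$ as a single branch. Replacing nested separations by their corners with a fixed separation is the shifting technique of Diestel and Oum~\cite{DO}, and Lemma~\ref{tail} supplies the bound on the order of these corners. The completeness of the chain will then ensure that finitely many such branches cover it.

\begin{THM}[Compactness Theorem]\label{thm:ladder}
Every countable graph $G$ without a ladder satisfies $\rw(G)=\rwf(G)$.
\end{THM}

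\begin{proof}
We may assume that $k:=\rwf(G)$ is finite. Call a non-empty set $P\sub V$ {\em good\/} if, for every finite $F\sub V$ that meets~$P$, the set $P\cap F$ has a decomposition whose clusters have cut-rank at most~$k$ in~$G[F]$. Then $V$ is good. By~\eqref{wit}, good sets have cut-rank at most~$k$. We apply Lemma~\ref{build} with the good sets as parts, permitting all splits into two good sets.

Let $P$ be good and $v\in P$. Let $\LL$ be a limit of decompositions of the sets $P\cap V_n$ whose clusters have cut-rank at most~$k$ in~$G_n$. Every $X\in\LL$ is good: in the trace of~$\LL$ on a finite set~$F$, the clusters inside $X\cap F$ form a decomposition as required. In particular, jumps are good. We next show that the following holds for all $Y$ in the chain $\mathcal C:=[\{v\},P]$.

\begin{enumerate}[(a)]\itemsep0pt
\item If $Y$ is the union of the sets in $\mathcal C$ strictly below it, then there is a set $D_0\subsetneq Y$ in~$\mathcal C$ such that $Y\sm D$ is good for all $D\in[D_0,Y]$ other than~$Y$.
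\item If $Y\ne P$, then there is a set $D\supsetneq Y$ in~$\mathcal C$ such that $D\sm Y$ is good.
\end{enumerate}

For (a), we can choose $D_0$ so that $\rho(Y\sm C)\le k$ for all $C\in[D_0,Y]$. Otherwise the sets $C$ violating this inequality would be cofinal below~$Y$. As $Y$ is countable, they would include an increasing sequence with union~$Y$, contrary to Lemma~\ref{tail}. Now let $D$ be as in~(a), and let $F$ be a finite set meeting $Y\sm D$. By Lemma~\ref{limit}(iii), the vertices of $F\cap(Y\sm D)$ lie in finitely many jumps of $[D,Y]$. List those that meet~$F$ as $J_1,\dots,J_t$, from bottom to top. Take a decomposition of each $J_s\cap F$ witnessing that $J_s$ is good, and add the sets $F\cap(J_s\cup\dots\cup J_t)$ for $s=1,\dots,t$. This yields a decomposition of $F\cap(Y\sm D)$. Each added set equals $F\cap(Y\sm C)$, where $C$ is the lower end of~$J_s$, and so has cut-rank at most~$k$ in~$G[F]$. Thus $Y\sm D$ is good.

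For (b), let $Y'$ be the intersection of the sets in~$\mathcal C$ strictly above~$Y$. If $Y'\ne Y$ then $Y'\sm Y$ is a jump, and we take $D:=Y'$. If $Y'=Y$ then, arguing as in~(a) with decreasing sequences, we find $D\supsetneq Y$ in~$\mathcal C$ such that $\rho(C\sm Y)\le k$ for all $C\in[Y,D]$. Given~$F$, list the jumps $J_1,\dots,J_t$ of $[Y,D]$ that meet it as before. This time add the sets $F\cap(J_1\cup\dots\cup J_s)=F\cap(C\sm Y)$, where $C$ is the upper end of~$J_s$. This shows that $D\sm Y$ is good.

Call $X\in\mathcal C$ {\em reachable\/} if there is a finite sequence $\{v\}=X_0\subsetneq\dots\subsetneq X_t=X$ in~$\mathcal C$ all of whose differences $X_s\sm X_{s-1}$ are good. Let $Y\in\mathcal C$ be the union of the reachable sets. If $Y$ were not reachable, then (a) would apply to it. Some reachable set $D\subsetneq Y$ would contain~$D_0$, and $Y$ would be reachable after all. So $Y$ is the largest reachable set, and $Y=P$ by~(b).

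Take such a sequence for $X=P$, and split $X_s$ into $X_{s-1}$ and $X_s\sm X_{s-1}$ for $s=t,\dots,1$. These splits are permitted, and they divide $P$ into good sets one of which is~$\{v\}$. By Lemma~\ref{build}, $V$~has a decomposition whose clusters are all good. Hence $\rw(G)\le k$.
\end{proof}

Theorem~\ref{thm:ladder} has no analogue for clique-width. Given $k\ge4$, let $G$ consist of a ray and an independent set $W$ of $k-3$ further vertices, such that every subset of~$W$ is the neighbourhood in~$W$ of infinitely many vertices of the ray. Only finitely many vertices have infinite degree, so $G$ has no ladder. Its finite induced subgraphs can be built along the ray, with one label for each vertex of~$W$ and three more for the new, the previous and the earlier vertices of the ray. So $\cwf(G)\le k$.

Every expression for~$G$, however, induces a decomposition with an infinite cluster $X$ that avoids~$W$. Since $c(X)$ is finite, only finitely many edges of the ray leave~$X$. So $X$ contains a tail of the ray, and $\cw(G)\ge c(X)\ge2^{k-3}$.

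\end{document}
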